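\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newcommand\R{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\epsilon}
\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{Convention}{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{On the topological flexibility of $k$-positive Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the product of an arbitrary closed manifold with a sphere of large dimension admits a metric of $2$-positive Ricci curvature. This condition therefore places no bound on macroscopic dimension, and no restriction on homotopy type in any fixed range of degrees. We also prove a surgery theorem for $k$-positive Ricci curvature in which the sphere may have dimension up to $(k-1)^2-1$, in place of the known $k-2$, provided the codimension is large. Finally, any two Ricci positive metrics on a closed manifold become concordant through $2$-positive Ricci curvature after multiplication by two spheres.
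\end{abstract}

\section{Introduction}\label{intro}

We first describe the results informally. Precise statements follow once the notation is in place.

A Riemannian manifold has \emph{$k$-positive Ricci curvature}, written $Sc_k>0$, if at every point the $k$ smallest eigenvalues of its Ricci tensor have positive sum. In dimension $n$ these conditions run from positive Ricci curvature ($k=1$) to positive scalar curvature ($k=n$). Botvinnik and Wraith \cite{BW} found rational homotopy in the moduli space of positive scalar curvature concordances, and showed that it survives for every $k\ge2$. Behind results of this kind lies a basic question: at which $k$ does topology begin to notice the difference from positive scalar curvature? Crowley and Wraith \cite[\S1]{CW} ask whether, for simply connected manifolds, there is any difference even at $k=2$.

One might expect $Sc_k>0$ to leave room for only $k-1$ large directions. This is what Wolfson's surgery theorem \cite{Wo} produces: it allows surgery on spheres of dimension $p\le k-2$ and codimension at least three. Wolfson conjectured accordingly that a closed manifold with $Sc_2>0$ has virtually free fundamental group; see also \cite{RW}. Chen and Zhang \cite{CZ} recently disproved this conjecture, by constructing metrics with $Sc_k>0$ on products $T^k\times S^m$. They also found a local obstruction to $Sc_2>0$ near metrics with three orthonormal parallel one-forms. As far as we know, it has remained open whether $k$ large directions are the limit, and even whether $T^3\times S^m$ has $Sc_2>0$ for some $m$. We show that there is no limit.

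\medskip
\noindent{\bf Main Theorem (simplified form):} {\it For every closed manifold $X$ and every sufficiently large $m$, the product $X\times S^m$ admits a metric of $2$-positive Ricci curvature.}
\medskip

The statement is classical for positive scalar curvature, and false for positive Ricci curvature by Myers' theorem. So after multiplication by a sphere, the only change occurs at the last step, from $k=2$ to $k=1$.

We now fix the terminology. For a symmetric bilinear form $T$ on a Euclidean space, let $s_k(T)$ be the sum of its $k$ smallest eigenvalues.

\begin{definition}
We put $Sc_k=s_k(\Ric)$. A \emph{weighted metric} is a pair $(g,\phi)$, where $\phi$ is a smooth function. Its Bakry--\'Emery tensor is $\Ric_\phi=\Ric+\nabla^2\phi$, and we put $Sc_k^\phi=s_k(\Ric_\phi)$. Two metrics on a closed manifold $M$ are \emph{$Sc_k>0$ concordant} if they are the boundary values of a metric on $M\times I$ which has $Sc_k>0$ and is a product near the boundary.
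\end{definition}

As in \cite{BW}, the two ends of such a concordance have $Sc_{k-1}>0$.

\begin{Convention}
Manifolds are smooth, and corners of products are rounded. The unit round metric is $g_{S^m}$. A \emph{surgery of type $(p,m)$} replaces an embedded $S^p\times D^{m+1}$ in the interior of an $n$-manifold by $D^{p+1}\times S^m$. Thus $n=p+m+1$, and the codimension is $m+1$.
\end{Convention}

The full result has three parts.

\begin{maintheorem}
\begin{enumerate}
\item[\rm(i)] Let $X$ be a compact manifold, with or without boundary. For all sufficiently large $m$, the closed manifold $\partial(X\times D^{m+1})$ admits a metric with $Sc_2>0$.
\item[\rm(ii)] Let $M^n$ have a metric with $Sc_k>0$, where $2\le k\le n$. Suppose that
\begin{equation}\label{threshold}
m\bigl((k-1)^2-p\bigr)>(k-1+p)^2 .
\end{equation}
Then the result of any surgery of type $(p,m)$ on $M$ has a metric with $Sc_k>0$. It agrees with the given metric outside any prescribed neighbourhood of the surgery sphere.
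\item[\rm(iii)] Let $X$ be closed, let $2\le k\le\dim X+1$, and let $g_0,g_1$ be metrics on $X$ with $Sc_{k-1}>0$. If $\delta$ is small, then $l$ large, and then $\eps$ small, the metrics $g_i+\delta^2g_{S^2}+\eps^2g_{S^l}$ on $X\times S^2\times S^l$ are $Sc_k>0$ concordant.
\end{enumerate}
\end{maintheorem}

For surgery in the middle dimension, \eqref{threshold} asks for $k$ of size about $\sqrt n$, whereas Wolfson's theorem needs $k$ of size $n/2$. The two theorems are complementary, since \eqref{threshold} adds nothing in codimension at most five.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[\rm(a)] For every $N$ and all large $m$, the manifold $T^N\times S^m$ has $Sc_2>0$. Hence $Sc_2>0$ implies no bound, independent of the dimension, on the macroscopic dimension of the universal cover.
\item[\rm(b)] For every finite complex $K$ and all large $m$, there is a closed manifold $M$ with $Sc_2>0$ and an $m$-connected map $M\to K$ which has a homotopy section.
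\item[\rm(c)] If $2\le k\le N+m$ and $m\bigl((k-1)^2-N+1\bigr)>(k+N-2)^2$, then $X\times S^m$ has $Sc_k>0$ for every closed $N$-manifold $X$. For example, $X^4\times S^{26}$ always has $Sc_3>0$.
\end{enumerate}
\end{corollary}

\begin{remark}
The main theorem of \cite{BW} applies to $Sc_k>0$ concordances on manifolds of large even dimension with $Sc_{k-1}>0$. By (i), for $k=3$ these include a product $X\times S^m$ for every closed $X$. Part (iii) with $k=2$ says that the concordance relation of \cite{BW} on Ricci positive metrics is stably trivial.
\end{remark}

\begin{remark}
We do not answer the question of Crowley and Wraith for a fixed simply connected manifold. Moreover, the bound on $m$ in (i) depends on $X$, and we do not know whether it can be chosen in terms of $\dim X$ alone. Corollary \ref{cor}(c) gives such a uniform bound when $(k-1)^2\ge\dim X$.
\end{remark}

The proof of (i) rests on a surgery theorem for weighted metrics, Theorem \ref{weighted}, which holds in all codimensions at least three. The large sphere is then used to realize the weight as a warping function, following Lott \cite{Lo}. Reiser and Tripaldi \cite{RT} proved surgery theorems for positive Bakry--\'Emery Ricci curvature, with hypotheses on the metric near the sphere in the case of higher surgeries. The general plan of our surgeries goes back to Gromov and Lawson \cite{GL} (see also \cite{Ho}), and our treatment of corners goes back to Perelman \cite{Pe}. For surgery on circles we need a cylinder whose periodic version is a metric with $Sc_2>0$ on $T^2\times S^m$. The existence of such closed examples is due to \cite{CZ}. We need control at the boundary, so we give a complete construction. An assertion about surgery on circles also appears in \cite{La}; it is not used here.

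The paper is organized as follows. Section \ref{warped} collects facts about warped products. In Section \ref{cones} we deform a metric near a sphere into a narrow cone. Section \ref{cylinder} constructs the cylinder. In Section \ref{surgery} we close off the cone in several ways, obtaining both surgery theorems. Section \ref{proof} completes the proof of the Main Theorem.

\section{Warped products and corners}\label{warped}

The number $s_k(T)$ is the least trace of $T$ on a $k$-plane. Hence $s_k$ is continuous, monotone and superadditive. Also, $s_j(T)>0$ implies $s_k(T)>0$ for all $k\ge j$.

Consider a warped product $g+f^2g_{S^l}$ with $l\ge2$. Its Ricci tensor has no mixed terms, and its two blocks are
\begin{equation}\label{wp}
\Ric_g-l\,\frac{\nabla^2f}{f}
\qquad\text{and}\qquad
\Bigl((l-1)\frac{1-|df|^2}{f^2}-\frac{\Delta f}{f}\Bigr)\,\mathrm{id}.
\end{equation}

\begin{lemma}[compare \cite{Lo}]\label{lott}
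If $(M,g,\phi)$ is compact and $Sc^\phi_k>0$, then $g+\eps^2e^{-2\phi/l}g_{S^l}$ has $Sc_k>0$ for $l$ large and then $\eps$ small.
\end{lemma}

\begin{proof}
The first block in \eqref{wp} is $\Ric_\phi-\frac1l\,d\phi\otimes d\phi$. The second tends to $+\infty$ as $\eps\to0$.
\end{proof}

Most of our constructions take place among weighted metrics of the form
\begin{equation}\label{dwp}
dt^2+f(t)^2g_{S^p}+h(t)^2g_{S^m},\qquad \phi=\phi(t).
\end{equation}
Put $A=f'/f$, $B=h'/h$ and $z=pA+mB-\phi'$. The eigenvalues of $\Ric_\phi$, with multiplicities $1$, $p$ and $m$, are
\begin{equation}\label{eig}
T_0=-z'-pA^2-mB^2,\qquad
T_f=\frac{p-1}{f^2}-A'-zA,\qquad
T_h=\frac{m-1}{h^2}-B'-zB .
\end{equation}
We also write $\hat T_f=-A'-zA$, so that $T_f\ge\hat T_f$ when $p\ge1$. Note that $T_0$ and $\hat T_f$ do not change when $f$ and $h$ are multiplied by constants.

We will allow $y=(\log f,\log h,\phi)$ to have corners, and remove them with the next lemma. Square brackets denote a jump, that is, the right limit minus the left limit.

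\begin{lemma}\label{corner}
Let $y$ be a continuous vector-valued function which is smooth on each side of $t_0$, up to $t_0$. Consider finitely many expressions $L_i=\ell_i(y'')+G_i(y,y')$, with $\ell_i$ linear and $G_i$ continuous. Suppose that each $L_i$ is positive on both sides, including the limits at $t_0$, and that $\ell_i([y'])>0$. Then $y$ can be made smooth, by a change in an arbitrarily small neighbourhood of $t_0$, so that all $L_i$ remain positive. Components of $y$ which are constant near $t_0$ are unchanged.
\end{lemma}

\begin{proof}
Take $t_0=0$. Let $y_\tau=y*\rho_\tau$, where $\rho_\tau(t)=\rho(t/\tau)/\tau$ is a mollifier supported in $[-\tau,\tau]$ and positive in the interior. For $|t|\le\tau$ put $\theta=\int_{-\tau}^t\rho_\tau$. Up to errors $O(\tau)$ we have $y_\tau=y(0)$ and
\[
y_\tau'=(1-\theta)y'(0-)+\theta y'(0+),\qquad
y_\tau''=(1-\theta)y''(0-)+\theta y''(0+)+\rho_\tau\,[y'] .
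\]
Fix a small $\eta>0$. If $\theta$ is within $\eta$ of $0$ or $1$, then $L_i>0$ by continuity, because $\rho_\tau\ell_i([y'])\ge0$. For the other values of $\theta$ we have $\rho_\tau\ge c(\eta)/\tau$, and the term $\rho_\tau\ell_i([y'])$ dominates. For $|t|\ge\tau$ the difference $y_\tau-y$ is $O(\tau)$ in $C^2$, so we can return to $y$ with a fixed cut-off function.
\end{proof}

For the expressions $T_0$, $T_f$, $\hat T_f$ and $T_h$, the number $\ell([y'])$ equals $-[z]$, $-[A]$, $-[A]$ and $-[B]$ respectively.

\section{Deforming to a narrow cone}\label{cones}

Let $(M^n,g,\phi)$ satisfy $Sc^\phi_k>0$, with $2\le k\le n$. Let $S\subset M$ be a framed $p$-sphere of codimension $m+1\ge3$. We treat two cases at once.
\begin{itemize}
\item In the \emph{weighted case} there is no further hypothesis, and we put $c=n-2$.
\item In the \emph{unweighted case} we assume $\phi=0$ and $(k-1)(m-1)>p$, and we put $c=0$.
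\end{itemize}

\begin{proposition}\label{cone}
There is an arbitrarily small $\beta>0$ with the following property. For every small $\xi>0$, we can change $(g,\phi)$ in $U\setminus S$, where $U$ is any given neighbourhood of $S$, so that $Sc_k^\phi>0$ still holds and, after multiplying the metric by a constant, a punctured tubular neighbourhood of $S$ has the form \eqref{dwp} with
\begin{equation}\label{model}
h=\xi|t|,\qquad f=b\,|t|^{-\beta},\qquad \phi=-c\beta\log|t|+\mathrm{const},\qquad -2\le t<0 .
\end{equation}
The constant $b$ may depend on $\xi$. On this cone,
\begin{enumerate}
\item[\rm(1)] $T_0>0$ and $\hat T_f>0$ in the weighted case;
\item[\rm(2)] $\hat T_f>0$ and $T_0+(k-1)\hat T_f>0$ in the unweighted case, where $\phi$ remains zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Project the framing to the normal bundle and orthonormalize it. The normal exponential map then identifies a neighbourhood of $S$ with a neighbourhood of $S^p\times\{0\}$ in $S^p\times\R^{m+1}$. Let $r$ be the distance to $S$. We have $\nabla^2r=\Pi/r+O(1)$, where $\Pi$ is the orthogonal projection onto the $m$ directions tangent to the normal distance spheres.

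\smallskip\noindent\emph{Step 1: a conformal change.}
Replace $(g,\phi)$ by $(e^{2u}g,\phi+cu)$, where $u=u(r)$ and $u'=-\alpha(r)/r$ with $0\le\alpha\le1$. By the standard conformal formulas, the new Bakry--\'Emery tensor is
\[
\widetilde\Ric=\Ric_\phi+(c-n+2)\nabla^2u-(\Delta u)g+O\bigl(|du|^2+|du|\,|d\phi|\bigr).
\]
It follows that
\[
\widetilde\Ric=\Ric_\phi+r^{-2}\Bigl(\alpha\,\mathsf D+O(\alpha^2+\alpha r+r|\alpha'|)\Bigr),\qquad
\mathsf D=(m-1)g+(c-n+2)(dr^2-\Pi).
\]
In the weighted case $\mathsf D=(m-1)g$. In the unweighted case the eigenvalues of $\mathsf D$ are $-p$, $m-1$ and $2m-2+p$, with multiplicities $1$, $p$ and $m$. In both cases $s_k(\mathsf D)\ge1$. So, taking eigenvalues with respect to $g$, there is a constant $C\geq1$ with
\begin{equation}\label{conf}
s_k(\widetilde\Ric)\ge s_k(\Ric_\phi)+r^{-2}\bigl(\alpha-C\alpha^2-C\alpha r-Cr|\alpha'|\bigr).
\end{equation}

Choose $\alpha_0,r_0\le1/(8C)$ with $\{r\le r_0\}\subset U$. Let $\chi_0$ be a cut-off function equal to $1$ on $[0,r_0/2]$ and to $0$ near $r_0$. Let $\Theta$ be smooth, concave and non-decreasing, with $\Theta(y)=y$ near $0$ and $\Theta(y)=1$ for $y\ge2$. Put
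\[
\alpha=\alpha_0\,\chi_0(r)\,\Theta\bigl(\mu r^{-1/(4C)}\bigr),\qquad u(r)=\int_r^{r_0}\frac{\alpha(\varrho)}{\varrho}\,d\varrho .
\]
Since $y\Theta'(y)\le\Theta(y)$, we have $Cr|\alpha'|\le\alpha/4$, apart from an error $O(\mu)$ on $[r_0/2,r_0]$. For small $\mu>0$ the right side of \eqref{conf} is therefore positive. Moreover $\alpha\equiv\alpha_0$ near $r=0$.

\smallskip\noindent\emph{Step 2: passing to a model.}
Let $\bar g$ be the standard product metric on $S^p\times\R^{m+1}$. For $\tau\in[0,1]$ put $g_\tau=\tau g+(1-\tau)\bar g$ and $\phi_\tau=\tau\phi$. By the Gauss lemma, $r$ is the distance to $S$ for every $g_\tau$. Thus \eqref{conf} holds for all $(g_\tau,\phi_\tau)$, and we may assume that $C$ was chosen uniformly in $\tau$. For small $r$, each $(e^{2u}g_\tau,\phi_\tau+cu)$ then has $s_k(\widetilde\Ric)\ge\alpha_0/(4r^2)$.

In this region let $\tau=\tau(r)$ fall from $1$ to $0$ as $r$ decreases, with $r|\tau'|+r^2|\tau''|\le\eta$. This is possible for any $\eta>0$, over a long enough range of $\log r$. Compared with constant $\tau$, the first derivatives of $(g_\tau,\phi_\tau)$ change by $O(\eta/r)$ and the second derivatives by $O(\eta/r^2)$. As $|du|\le1/r$, the tensor $\widetilde\Ric$ changes by $O(\eta/r^2)$. So positivity persists for small $\eta$.

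Near $S$ the metric is now a constant multiple of $r^{-2\alpha_0}\bar g$. In the arclength coordinate $t<0$ it has the form \eqref{model}, with $\beta=\alpha_0/(1-\alpha_0)$ and $\xi=1/(1+\beta)$.

\smallskip\noindent\emph{Step 3: narrowing.}
For \eqref{model} with any $\xi$, put $\zeta=m+(c-p)\beta$. Then $A=\beta/|t|$ and $z=-\zeta/|t|$, and \eqref{eig} gives
\[
t^2T_0=(c-p)\beta-p\beta^2,\qquad t^2\hat T_f=\beta(\zeta-1),\qquad t^2T_h=(m-1)\xi^{-2}-\zeta+1 .
\]
Take $\xi=1/(1+\beta)$, divide by $\beta$, and let $\beta\to0$. The three limits are $c-p$, $m-1$ and $2m-2+p-c$, which are the eigenvalues of $\mathsf D$. Hence for small $\alpha_0$ we obtain (1) and (2), together with a positive lower bound for $t^2Sc_k^\phi$ which does not involve $b$. Decreasing $\xi$ only increases $T_h$.

Now let $\log\xi$ vary as a function of $\log|t|$, with first two derivatives at most $\eta$. This changes the three displayed quantities by $O(\eta)$, uniformly in $\xi$. So we can lower $\xi$ to any smaller positive value as $t\to0$. Finally we rescale, so that $\xi$ is constant on $[-2,0)$.
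\end{proof}

\section{A cylinder with $2$-positive Ricci curvature}\label{cylinder}

By the Gauss--Bonnet theorem, a positively curved annulus cannot have one convex and one geodesic boundary circle. We show that this obstruction disappears for $Sc_2>0$ in the presence of a small sphere factor. Write $w_1,\dots,w_{m+1}$ for the coordinate functions on $S^m$.

\begin{proposition}\label{cyl}
Let $m\ge2$ and $\Lambda>0$. There are a compact interval $J$, a positive function $f$ on $J$, and $\eps_0>0$, with the following properties.
\begin{enumerate}
\item[\rm(1)] Near both ends of $J$ we have $f''<0$. At the left end $f'/f<-\Lambda$, and at the right end $f'=0$.
\item[\rm(2)] For $0<\eps\le\eps_0$ there is a metric with $Sc_2>0$ on $J\times\R\times S^m$ which equals $dt^2+f^2dy^2+\eps^2g_{S^m}$ near both ends. It is invariant under translations of $y\in\R$ and under $w_{m+1}\mapsto-w_{m+1}$.
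\end{enumerate}
\end{proposition}

The proof uses the following piece of linear algebra.

\begin{lemma}\label{schur}
Let $T=\left(\begin{smallmatrix}T_1&T_2\\T_2^t&T_3\end{smallmatrix}\right)$ be symmetric, with $T_1$ of size $2\times2$. Suppose that $T_3\ge\|T_1\|+\gamma$ with $\gamma>0$. Then $s_2(T)\ge\tr T_1-|T_2|^2/\gamma$, where $|\cdot|$ is the Hilbert--Schmidt norm.
\end{lemma}

\begin{proof}
Let $P$ be an orthogonal projection of rank two, with corresponding blocks $P_1,P_2,P_3$. Put $\theta=\tr P_3=\tr(I-P_1)$. Then $|P_2|^2=\tr(P_3-P_3^2)\le\theta$. Hence $\tr(PT)\ge\tr T_1+\gamma\theta-2\sqrt\theta\,|T_2|$, and the claim follows on minimizing over $\theta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cyl}]
Write $F=S^m$, and let a bar denote the mean over $F$. Let $Z$ be the rotation field with $Zw_1=w_2$, $Zw_2=-w_1$, and $Zw_i=0$ for $i>2$. We work on $[0,1]\times\R\times F$, with coordinates $x,y$ on the first two factors.

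\smallskip\noindent\emph{Step 1: the metric.}
We will choose functions $\lambda(x)$ and $a(x)$ with compact support in $(0,1)$, and functions $\mu(x)$ and $\psi(x,w)$. For small parameters $\delta$ and $\eps$, put
\begin{gather*}
D=\partial_y+aZ,\qquad u=\tfrac12\delta\lambda w_1,\qquad v=\delta\lambda w_2,\qquad \nu=\delta^2\mu+\eps^2\psi,\\
X_1=e^{-\nu-u}(\partial_x-vD),\qquad X_2=e^{-\nu+u}D .
\end{gather*}
Define $g$ by requiring that $X_1,X_2$ be orthonormal and orthogonal to the fibres $F$, and that the fibres carry $\eps^2g_{S^m}$. The volume density is $\eps^me^{2\nu}dx\,dy\,d\mathrm{vol}_F$.

We have $[X_1,X_2]=c_1X_1+c_2X_2+\Omega Z$, where
\[
c_1=X_2(u+\nu),\qquad c_2=X_1(u-\nu)+e^{-2u}X_2v,\qquad \Omega=a'e^{-2\nu}.
\]
For a vector field $V$ on $F$ we have, modulo multiples of $[Z,V]$,
\[
[V,X_1]\equiv-V(\nu+u)X_1-e^{-2u}V(v)X_2,\qquad [V,X_2]\equiv-V(\nu-u)X_2 .
\]
Since $Z$ is a Killing field of $F$, the fibres are totally geodesic. Define a one-form by $\omega(Y)=g(\nabla_YX_1,X_2)$. Koszul's formula gives
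\begin{gather*}
\omega(X_i)=-c_i,\qquad \omega(V)=-\tfrac12e^{-2u}V(v)-\tfrac12\Omega\,g(Z,V),\\
\nabla_VX_1=\omega(V)X_2,\qquad \nabla_VX_2=-\omega(V)X_1,\qquad \dv X_1=-c_2,\qquad \dv X_2=c_1,\\
\nabla_{X_1}X_1+\nabla_{X_2}X_2=c_2X_1-c_1X_2-2\operatorname{grad}_F\psi .
\end{gather*}
Here $\operatorname{grad}_F$, and $\Delta_F$ below, refer to the unit sphere. From these formulas,
\begin{gather*}
\textstyle\sum_i\tr(\nabla X_i\circ\nabla X_i)=c_1^2+c_2^2-2\Omega\,\omega(Z),\\
\tr(\nabla V\circ\nabla X_1)=\omega(\nabla_{X_2}V),\qquad \tr(\nabla V\circ\nabla X_2)=-\omega(\nabla_{X_1}V).
\end{gather*}
Insert them in the general identity $\Ric(Y,Y')=\dv(\nabla_YY')-Y(\dv Y')-\tr(\nabla Y\circ\nabla Y')$. The result is
\begin{gather}
\textstyle\sum_i\Ric(X_i,X_i)=2\dv(c_2X_1-c_1X_2)+2\Omega\,\omega(Z)-2\dv(\operatorname{grad}_F\psi),\label{trace}\\
\Ric(V,X_1)=d\omega(X_2,V),\qquad \Ric(V,X_2)=-d\omega(X_1,V).\label{mixed}
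\end{gather}
The right sides of \eqref{trace} and \eqref{mixed} are smooth functions of $(\delta,\eps^2)$, up to $\eps=0$.

\smallskip\noindent\emph{Step 2: the horizontal trace.}
Let $Q(x,w)$ be the value at $\eps=0$ of
\[
2\dv(c_2X_1-c_1X_2)-a'e^{-2\nu-2u}Zv .
\]
It does not involve $\psi$. We define $\psi$ by $2\Delta_F\psi=Q-\bar Q$ and $\bar\psi=0$. Then $\psi$ is smooth in $(\delta,x,w)$, is even in $w_{m+1}$, and vanishes near $x=0$ and $x=1$. By \eqref{trace}, the horizontal trace is $\bar Q+O(\eps^2)$.

Suppose first that $\mu=0$. The term of $Q$ which is linear in $\delta$ is a combination of $w_1$ and $w_2$, so its mean is zero. Hence $\bar Q=\delta^2q(x)+O(\delta^3)$, for a function $q$ with compact support in $(0,1)$. The divergence term integrates to zero over $[0,1]\times F$, because the vector field is independent of $y$ and vanishes near the ends. The other term is $\delta a'\lambda w_1e^{-\delta\lambda w_1}$. Since $\overline{w_1^2}=1/(m+1)$, we get
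\begin{equation}\label{gain}
\int_0^1q\,dx=-\frac1{m+1}\int_0^1a'\lambda^2\,dx=\frac2{m+1}\int_0^1a\lambda\lambda'\,dx .
\end{equation}
For general $\mu$, the formulas for $c_1$ and $c_2$ give $\bar Q=\delta^2(q-2\mu'')+O(\delta^3)$.

\smallskip\noindent\emph{Step 3: the remaining blocks.}
At $\eps=0$, and to first order in $\delta$, we have $\omega(X_1)=-Du$, $\omega(X_2)=-u_x-Dv$ and $\omega(V)=-\frac12V(v)$. To the same order, \eqref{mixed} becomes
\[
\Ric(V,X_1)=V\bigl(u_x+\tfrac12Dv\bigr),\qquad \Ric(V,X_2)=V\bigl(\tfrac12v_x-Du\bigr).
\]
Thus, for $V$ of unit length on the unit sphere,
\begin{equation}\label{mixed2}
\Ric(V,X_i)=\tfrac12\delta(\lambda'-a\lambda)\,V(w_i)+O(\delta^2+\eps^2).
\end{equation}

Let $V_j$ be a local orthonormal frame of the unit sphere, and use the $g$-orthonormal frame $X_1,X_2,V_j/\eps$. After multiplication by $\eps$, the frame fields and their structure functions are smooth in $(\delta,\eps)$. At $(\delta,\eps)=(0,0)$ only those of $F$ remain. So the matrix of $\eps^2\Ric$ is smooth in $(\delta,\eps)$, and equals $0\oplus(m-1)I$ at $(0,0)$. For small $\delta$ and $\eps$, Lemma \ref{schur} therefore applies with $\gamma=\frac12\eps^{-2}$. Using Step 2, equation \eqref{mixed2} and $|dw_i|\le1$, we obtain
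\begin{equation}\label{lower}
Sc_2\ge\delta^2\bigl(P-2\mu''\bigr)-C(\delta^3+\eps^2),\qquad P:=q-(\lambda'-a\lambda)^2 .
\end{equation}

\smallskip\noindent\emph{Step 4: the choice of functions.}
Fix a non-zero $\lambda\ge0$, and put $a=\lambda\lambda'/(\lambda^2+\eta)$. As $\eta\to0$, the function $a\lambda$ tends to $\lambda'$ pointwise and boundedly. By \eqref{gain}, $\int P$ tends to $\frac2{m+1}\int(\lambda')^2>0$. Fix $\eta$ so that $\int P=4\sigma>0$. Choose $\mu$ with $\mu''=P/2-\sigma$ and $\mu'(1)=0$. Then $P-2\mu''=2\sigma$, so \eqref{lower} gives $Sc_2>0$ for a fixed small $\delta$ and all small $\eps$.

Near the ends the metric is $e^{2\delta^2\mu}(dx^2+dy^2)+\eps^2g_{S^m}$. There $\mu''=-\sigma$, so the surface factor has positive curvature. Also $\mu'(0)=-\sigma<0$ and $\mu'(1)=0$. Passing to the arclength coordinate $t$ gives the required form, with $f'/f<0$ at the left end. Multiplying the metric by a small constant makes $f'/f<-\Lambda$ there.
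\end{proof}

\section{Two surgery theorems}\label{surgery}

Both theorems are proved by cutting the cone \eqref{model} at $t=-1$, where $A=\beta$ and $z=-\zeta<0$, and continuing it differently. We prescribe $A$, $B$ and $\phi'$ independently of $\xi$ and $b$, and keep $f$, $h$ and $\phi$ continuous. This allows us to postpone the choice of $\xi$, for the following reason.
\begin{quote}
$(\ast)$\quad On a fixed compact interval, after the corners have been smoothed, $T_0$ and $\hat T_f$ are independent of $\xi$, while $T_h\to\infty$ uniformly as $\xi\to0$.
\end{quote}
At the end we undo the rescaling of Proposition \ref{cone}.

\subsection{Weighted surgery}

\begin{theorem}\label{weighted}
Let $(M^n,g,\phi)$ satisfy $Sc_k^\phi>0$, with $2\le k\le n$. The result of any surgery of type $(p,m)$ with $m\ge2$ carries a weighted metric with $Sc_k^\phi>0$. It agrees with $(g,\phi)$ outside any prescribed neighbourhood of the surgery sphere.

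Suppose in addition that $(g,\phi)$ is invariant under an involution which acts on $S^p\times D^{m+1}$ by reflecting the last coordinate of $D^{m+1}$. Then the new weighted metric can be taken invariant under the induced involution.
\end{theorem}

\begin{proof}
Apply the weighted case of Proposition \ref{cone}. It suffices to arrange $Sc_2^\phi>0$ on the new part.

\smallskip\noindent\emph{The case $p=0$.}
Make the same choices at both points of $S^0$. Continue $B$ and $\phi'$ smoothly so that they vanish near $t=-1/2$. Only the simple eigenvalue $T_0$ stays bounded as $\xi\to0$, so $Sc_2^\phi>0$ for small $\xi$, by $(\ast)$. The two ends are isometric round cylinders with the same constant weight, and we glue them together.

\smallskip\noindent\emph{The case $p=1$.}
On a short interval $[-1,t_1]$ put $B=0$ and $\phi'=0$, and let $A$ solve $A'=-A^2-1$ with $A(-1)=-\zeta$. Here $T_0=T_f=1$. At $t=-1$ we have $[z]+[A]=-\zeta-\beta<0$. So Lemma \ref{corner} smooths the corner while keeping $T_0+T_f>0$. By $(\ast)$ we get $Sc_2^\phi>0$ for small $\xi$.

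Near $t_1$ the weight is constant, and the metric is the product of a positively curved annulus with a round sphere. The radius of this sphere is a fixed multiple of $\xi$. Apply Proposition \ref{cyl} with $\Lambda=|A(t_1)|$, and choose $\xi$ so small that this radius is at most $\eps_0$. The length of the boundary circle depends on $\xi$, but we can match any length by choosing the period of $y$. Attach the resulting cylinder at $t_1$, with constant weight.

Close the far end of the cylinder with the product of $S^m$ and a round two-dimensional cap smaller than a hemisphere. At both new corners $h$ and $\phi$ are constant, and $[A]<0$. Lemma \ref{corner} smooths them while keeping the surface factor positively curved. The piece we have attached is $D^2\times S^m$, with the given framing.

\smallskip\noindent\emph{The case $p\ge2$.}
On a short interval $[-1,t_1]$ put
\[
A=\beta/2,\qquad B=0,\qquad z=-\zeta-1-p\beta^2(t+1),
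\]
which determines $\phi'$. Here $T_0>0$ and $\hat T_f=-zA>0$. At $t=-1$ both $[A]$ and $[z]$ are negative. By Lemma \ref{corner} and $(\ast)$, we can smooth the corner and then fix $\xi$ so that $\Ric_\phi>0$. Near $t_1$ we now have the product of a round sphere with a weighted collar $(dt^2+f^2g_{S^p},\phi)$, on which $A>0$.

We cap off this collar with a weighted paraboloid, modelled on Bryant's steady soliton. On $\R^{p+1}$ take the metric $ds^2+\varrho(s)^2g_{S^p}$, where $\varrho(0)=0$ and $\varrho'=(1+\varrho^2)^{-1/2}$. It has positive sectional curvature. Take a weight with $\phi'(s)=-\eta\chi(s)$, where $\chi=0$ near $0$ and $\chi=1$ for $s\ge1$. For small $\eta>0$ we have $\Ric_\phi>0$ on $\{s\le1\}$. For $s\ge1$ the radial eigenvalue is $-p\varrho''/\varrho>0$, and the others are at least
\[
\frac{p-1}{1+\varrho^2}-\frac{\eta}{\varrho\sqrt{1+\varrho^2}} .
\]
As $p\ge2$, this is positive for all $s\ge1$ once $\eta$ is small.

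Rescale the ball $\{s\le R\}$ so that its boundary has radius $f(t_1)$, and add a constant to its weight to match $\phi(t_1)$. In the inward direction, its boundary has
\[
A=-\frac{\varrho'(R)}{f(t_1)}<0,\qquad z=-\frac{p\varrho'(R)+\eta\varrho(R)}{f(t_1)} .
\]
The second number tends to $-\infty$ as $R\to\infty$. So for large $R$ we can attach the product of this ball with $S^m$ so that $[A]<0$ and $[z]<0$. Lemma \ref{corner} smooths the corner, keeping $h$ constant and $T_0,T_f>0$.

\smallskip\noindent\emph{The involution.}
Under the extra hypothesis, the normal coordinates in Proposition \ref{cone} are equivariant. The deformations made there use only $g$, $\phi$, $\bar g$ and functions of $r$. The pieces attached above are invariant under $O(m+1)$, except for the cylinder, which is invariant under $w_{m+1}\mapsto-w_{m+1}$. So the whole construction is equivariant.
\end{proof}

\subsection{Surgery without a weight}

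\begin{proof}[Proof of part \textup{(ii)} of the Main Theorem]
Put $\kappa=k-1$. Hypothesis \eqref{threshold} says that
\[
\gamma:=\kappa^2-p-\frac{(\kappa+p)^2}{m}>0 .
\]
It implies $m\ge2$ and $\kappa\sqrt m>\kappa+p$, hence $\kappa(m-1)>p$. So the unweighted case of Proposition \ref{cone} applies. If $p=0$ we finish as in Theorem \ref{weighted}, with $\phi=0$. Assume from now on that $p\ge1$.

The inequality $Sc_k>0$ follows from the four inequalities
\begin{equation}\label{four}
T_f>0,\qquad T_0+\kappa T_f>0,\qquad T_h>0,\qquad T_0+\kappa T_h>0 .
\end{equation}
Put $w=z+\kappa A$. We prescribe $A$ and $w$, which determine $z=w-\kappa A$ and $B=(z-pA)/m$. By \eqref{eig},
\[
T_0+\kappa\hat T_f=-w'-pA^2-mB^2-\kappa zA .
\]
When $w=0$, the last three terms add up to $\gamma A^2$. This is where \eqref{threshold} enters. By Lemma \ref{corner}, a corner with $[A]<0$ and $[w]<0$ can be smoothed while keeping $\hat T_f>0$ and $T_0+\kappa\hat T_f>0$.

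\smallskip\noindent\emph{Making $w$ positive.}
At $t=-1$ the cone has $A=\beta$ and $w=w_0:=\kappa\beta-\zeta$, which is negative for small $\beta$. Take a large $\Lambda$. On the next interval put $A=-\Lambda$, and let $w$ increase from $w_0-1$ to $1$ with slope $\gamma\Lambda^2/2$. Then $z=\kappa\Lambda+O(1)$, and
\[
\hat T_f=z\Lambda>0,\qquad T_0+\kappa\hat T_f=\tfrac12\gamma\Lambda^2+O(\Lambda)>0 .
\]
The corner at $t=-1$ has $[A]<0$ and $[w]<0$.

\smallskip\noindent\emph{Shrinking $S^p$.}
Since $\kappa m>\kappa+p$, we can choose $\alpha$ with $1/\kappa<\alpha<m/(\kappa+p)$. Continue on a half-line, with arclength parameter $\tau\ge\alpha/(2\Lambda)$, by setting $A=-\alpha/\tau$ and $w=0$. The new corner has $[A]=-\Lambda$ and $[w]=-1$. On the half-line,
\[
\hat T_f=\frac{\alpha(\kappa\alpha-1)}{\tau^2}>0,\qquad
T_0+\kappa\hat T_f=\frac{\gamma\alpha^2}{\tau^2}>0,\qquad
B=\frac{(\kappa+p)\alpha}{m\tau}<\frac1\tau .
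\]
Smooth both corners. The last inequality shows that $h/\tau$ is decreasing. Moreover $\tau^2T_0$ is constant, and $\tau^2T_h$ differs from $(m-1)\tau^2/h^2$ by a constant. Together with $(\ast)$, this lets us fix $\xi$ so small that \eqref{four} holds everywhere, including the entire half-line.

\smallskip\noindent\emph{Closing up.}
On the half-line $f$ is a constant multiple of $\tau^{-\alpha}$. Stop at a value of $\tau$ where $f\alpha/\tau<1/2$. Take a round $(p+1)$-dimensional cap whose boundary has radius $f$ and inward derivative $f'=-3/4$. Attach its product with the round $S^m$ of radius $h$. This piece has positive Ricci curvature. At the corner, $[A]<0$ by our choice of $\tau$. Also $[B]<0$ and $[z]<0$, because $B$ and $z$ are positive on the half-line, while $B=0$ and $z<0$ on the cap. So Lemma \ref{corner} smooths the corner while keeping all of \eqref{four}.
\end{proof}

\begin{remark}
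For $k=p+1\ge3$, condition \eqref{threshold} reads $m>4p/(p-1)$. This is the coefficient of the conformal Laplacian in dimension $p+1$. The same threshold governs positive spectral scalar curvature; see \cite{AFH}.
\end{remark}

\section{Products with spheres}\label{proof}

We first attach handles to weighted manifolds with convex boundary. We then trade the weight for a sphere which collapses along the boundary.

\subsection{Showing that $X\times D^2$ has $Sc_2^\phi>0$ and convex boundary}

\begin{proposition}\label{convex}
For every compact manifold $X$, the manifold $W=X\times D^2$ has a weighted metric with $Sc_2^\phi>0$ and strictly convex boundary.
\end{proposition}

\begin{proof}
Let $N=\dim X$. A handle decomposition of $X$ gives one of $W$, with all indices at most $N$. Let $W_i$ be the union of the first $i$ handles. Let $DW_i$ be its double, with the reflection exchanging the two halves. We show by induction that $DW_i$ has an invariant weighted metric with $Sc_2^\phi>0$.

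A $0$-handle adds a disjoint sphere, which we give the round metric. A handle of index $j\ge1$ changes the double by a surgery of type $(j-1,N+2-j)$. The surgery sphere is the attaching sphere in $\partial W_i$, and the reflection reverses its last normal coordinate. Since $N+2-j\ge2$, the equivariant form of Theorem \ref{weighted} applies.

Restrict the resulting weighted metric from $DW$ to $W$. The boundary is the fixed set of an isometry, so it is totally geodesic. A $C^2$-small conformal change of $g$, with positive outward derivative, makes it strictly convex and keeps $Sc_2^\phi>0$.
\end{proof}

\subsection{Showing that $\partial(W\times D^{l+1})$ has $Sc_2>0$}

\begin{proposition}\label{close}
Let $(W,g,\phi)$ be compact, with $Sc_2^\phi>0$ and strictly convex boundary. Then $\partial(W\times D^{l+1})$ admits a metric with $Sc_2>0$ for all large $l$.
\end{proposition}

\begin{proof}
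Let $d$ be the distance to $\partial W$. Its level sets are smooth and strictly convex for $d\le d_0$. Choose a smooth concave function $\vartheta$ with $\vartheta(0)=0$, $\vartheta'(0)=1$ and $\vartheta''(0)<0$, which is constant for $d\ge d_0/2$. Then $\rho=\vartheta(d)$ is smooth, and positive in the interior. It satisfies $\nabla^2\rho\le0$ everywhere, and $\nabla^2\rho\le-2\gamma g$ on some collar $U$ of the boundary, with $0<\gamma\le1$.

Put $G=e^{-2\phi/l}\rho$. As $l\to\infty$ this tends to $\rho$ in $C^2$, so $\nabla^2G\le-\gamma g$ on $U$ for large $l$. For $0<\eps\le1$ consider the smooth closed hypersurface
\[
\Sigma=\{(x,v)\in W\times\R^{l+1}:\ |v|^2=\eps^2G(x)\},
\]
with the induced metric. It is diffeomorphic to $\partial(W\times D^{l+1})$.

\smallskip\noindent\emph{Over $U$.}
The second fundamental form of $\Sigma$ is the restriction of
\[
\frac1E\Bigl(g_{\R^{l+1}}-\frac{\eps^2}2\nabla^2G\Bigr),\qquad E^2=\eps^2G+\frac{\eps^4}4|dG|^2 .
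\]
Hence all principal curvatures $\kappa_i$ are at least $\gamma\eps^2/(2E)$, and at least $l$ of them equal $1/E$. For each $i$ it follows that
\[
\kappa_i\sum_{j\ne i}\kappa_j\ge\frac{\gamma\eps^2(l-1)}{2E^2}\ge c\,(l-1),
\]
with $c>0$ independent of $l$ and $\eps$. By the Gauss equation, the Ricci tensor of $\Sigma$ is the diagonal tensor with these entries, plus terms bounded by the curvature of $(W,g)$. So $\Ric>0$ over $U$, for all large $l$ and all $\eps\le1$.

\smallskip\noindent\emph{Away from $U$.}
Here the metric is the warped product $(g+df^2)+f^2g_{S^l}$, with $f=\eps\sqrt G$. Fix $l$ and let $\eps\to0$. Then $g+df^2\to g$ smoothly, and the fibre block in \eqref{wp} tends to $+\infty$. The base block tends to
\[
\Ric_\phi-\frac l2\,\frac{\nabla^2\rho}{\rho}+\frac l2\,\frac{d\rho^2}{\rho^2}-\frac1l\Bigl(d\phi-\frac l2\,\frac{d\rho}\rho\Bigr)^2
\ \ge\ \Ric_\phi-\frac2l\,d\phi^2 ,
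\]
where the square of a one-form means its tensor square. The right side has $s_2>0$ for large $l$. Thus $\Sigma$ has $Sc_2>0$ for large $l$ and small $\eps$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}
For (i), apply Propositions \ref{convex} and \ref{close} to $W=X\times D^2$, and note that $\partial(W\times D^{l+1})\cong\partial(X\times D^{l+3})$. Part (ii) was proved in Section \ref{surgery}.

For (iii), give $D^3$ a torpedo metric which is $dt^2+\delta^2g_{S^2}$ near the boundary. It has $\Ric\ge0$, and at each point two Ricci eigenvalues are at least $c\delta^{-2}$, for a fixed $c>0$. Consider its product with $g_i$. Any $k$ eigenvalues of the product either include $k-1$ or more from $g_i$, or include one of size at least $c\delta^{-2}$. So both products have $Sc_k>0$ for small $\delta$.

The manifold $X\times S^2\times I$ arises from two copies of $X\times D^3$ by removing a smaller $X\times D^3$ from each and joining the new boundaries. The trace of this operation is an attached copy of $X\times D^1\times D^3$. It has one handle of index $j+1$ for each $j$-handle of $X$. So the operation is a sequence of interior surgeries of types $(j,\dim X+2-j)$, with $j\le\dim X$.

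Start with $\phi=0$ and apply Theorem \ref{weighted} to each surgery. We obtain a weighted metric on $X\times S^2\times I$ with $Sc_k^\phi>0$. Near the two ends it equals $g_i+\delta^2g_{S^2}+dt^2$, and $\phi=0$ there. Lemma \ref{lott} turns it into the required concordance.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (a) is the case $X=T^N$ of (i). The universal cover is quasi-isometric to $\R^N$, and so has macroscopic dimension $N$.

For (b), let $X\simeq K$ be a compact smooth regular neighbourhood of $K$ in a Euclidean space, and put $M=\partial(X\times D^{m+1})$. The manifold $X\times D^{m+1}$ is obtained from a collar of $M$ by attaching handles of index at least $m+1$. So the projection $M\to X$ is $m$-connected. Any point of $S^m$ determines a section.

For (c), a handle decomposition of $X$ shows that $X\times S^m=\partial(X\times D^{m+1})$ arises from a union of round spheres by surgeries of types $(p,m')$, with $p\le N-1$ and $m'\ge m$. The hypothesis is \eqref{threshold} for the type $(N-1,m)$, and this implies \eqref{threshold} for all these types.
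\end{proof}

\end{document}
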